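\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{frontmatter}
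\title{A singularity formation result for adiabatic $G_2$-structures by tuning Fourier modes on a long neck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct branched maximal sections over $S^3$, in the sense of Donaldson's theory of K3-fibred $G_2$-manifolds, that meet an excess $(-2)$-class at exactly two, or exactly four, isolated points. This happens for open sets of cohomology classes, each of which also contains a positive section without such points. It realises a possibility raised by Donaldson. The points lie in the middle of a long neck and correspond to the real roots of an explicit quartic.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Branched maximal sections are a nonlinear relative of $\Z_2$-harmonic 1-forms. Donaldson \cite{D1} proposed them as the limits of $G_2$-manifolds fibred by shrinking coassociative K3 surfaces. Let $\Lambda$ be the K3 lattice, of signature $(3,19)$, and let $L$ be a link in a closed oriented 3-manifold $B$. Let $E$ be a flat bundle over $B\setminus L$ with fibre $\Lambda\otimes\R$ and monodromy in $O(\Lambda)$. We assume that each meridian acts by reflection in a $(-2)$-class, the vanishing cycle, and we write $\nu$ for a multiple of this class with $\ip\nu\nu=-1$. Let $H^1(B;E)$ consist of the classes in $H^1(B\setminus L;E)$ that vanish on meridians. Each such class $\chi$ determines a flat affine bundle modelled on $E$.

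We describe a section $h$ of this bundle by the closed $E$-valued 1-form $\theta=dh$, which represents $\chi$. The section is \emph{positive} if $g=\ip\theta\theta$ is a Riemannian metric, and \emph{maximal} if in addition $\Delta_gh=0$. It is \emph{branched} if near each point of $L$ it is smooth in an orbifold chart $(w,t)\in\C\times\R$, with
\begin{equation}\label{eq:branched}
h=\gamma(t)+\Re\big(e(t)w^2\big)+\Re\big(b(t)w^3\big)\nu+O(|w|^4).
\end{equation}
Here $b\neq0$, and $\gamma',\Re e,\Im e$ are mutually orthogonal positive vectors in $\nu^\perp$, the last two of equal length. The chart is a homeomorphism onto the local double cover, smooth off $L$, in which the deck transformation is $w\mapsto-w$. The tangent planes of $h$ extend continuously over $L$.

By the Torelli theorem, a tangent plane that is orthogonal to no $(-2)$-class determines a smooth hyperk\"ahler K3 surface, which is to be the fibre of the 7-manifold. At a point of $L$ the plane is orthogonal to the vanishing cycle by design. Any other $(-2)$-class $\delta$ orthogonal to a tangent plane is an \emph{excess class}, and we call the point in question an \emph{excess point}. Off $L$, such a point is a critical point of the local function $\ip h\delta$. It is \emph{nondegenerate} if $\pm\delta$ are its only excess classes and this critical point is nondegenerate.

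Nondegenerate excess points are the adiabatic form of isolated singularities of a $G_2$-space. Acharya and Witten \cite{AW} showed that singularities of this kind give chiral fermions in M-theory, and Joyce and Karigiannis \cite{JK} expect them at the zeros of the harmonic 1-form in their construction. They also bear on the existence problem. Donaldson \cite{D1} raised the possibility that a class contains a positive section without excess points and, at the same time, a maximal section that has them.

To our knowledge, no maximal section over $S^3$ with isolated excess points has been exhibited. Donaldson and Scaduto \cite{DS} recorded the general lack of global examples. The natural source is the twisted connected sum of Kovalev \cite{Ko} and Corti et al.\ \cite{CHNP}, but its two halves are circle invariant, so their excess points come in circles. Chen \cite{Ch} found an infinite-dimensional obstruction to keeping a singular circle in the glued 7-manifold. Both he and Braun et al.\ \cite{BCHS} suggested that such circles should break into points. To decide whether they do, one needs the zeros of a function that is exponentially small in the length of the neck.

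Our approach comes from Salm's construction of $\Z_2$-harmonic 1-forms \cite{Sa}. He observed that a long neck $[0,2T]\times T^2$ suppresses all but the lowest Fourier modes. The finitely many modes that matter can be adjusted through the cohomology class, and the remainder can be absorbed by moving the link. In our problem the metric is not free, but the length of the neck is itself a cohomological parameter. We apply his observation to the function $\ip h\delta$, in two steps:
\begin{enumerate}
\item We arrange that each end sends a non-zero first mode into the neck. In the middle, both have size $e^{-T}$.
\item We use the cohomology class to give the three constant modes of $d\ip h\delta$ the same size.
\end{enumerate}
These five terms then determine all excess points. For $\mu=(\mu_0,\mu_+,\mu_-)\in\R^3$, put
$$Q_\mu(x)=\big(x^2+\mu_-^2\big)\big((x+\mu_0)^2+\mu_+^2\big)-1 .$$

\begin{theorem}\label{thm:main}
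There are a link $L\subset S^3$, a flat bundle $E$ coming from the K3 fibration of a twisted connected sum, and classes $\chi(T,\lambda)\in H^1(S^3;E)$, defined for large $T$ and small $\lambda\in\R^3$, with the following properties. Let $\mu$ range over a compact subset of $\{\mu_+>0,\ \mu_->0\}$ and let $T$ be sufficiently large. Then every class in a neighbourhood of $\chi(T,e^{-T}\mu)$ contains
\begin{enumerate}
\item a branched positive section without excess points, and
\item a branched maximal section.
\end{enumerate}
For fixed $T$, the maximal section in $\chi(T,e^{-T}\mu)$ varies continuously with $\mu$. If all real roots of $Q_\mu$ are simple and $T$ is sufficiently large depending on $\mu$, then the excess points of the maximal section in (2) are nondegenerate and in bijection with these roots.
\end{theorem}

For $\mu=(0,m,m)$ the quartic is $(x^2+m^2)^2-1$. It has no real root for $m>1$ and two simple ones for $m<1$. For $\mu=(3,\frac1{10},\frac1{10})$ its signs at $-3,-\frac32,0$ are $-,+,-$, so it has four simple real roots. This gives:

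\begin{corollary}
For $k=2$ and $k=4$ there is a non-empty open set of classes over $S^3$, each containing a branched positive section without excess points and a branched maximal section with exactly $k$ excess points, all nondegenerate. Moreover, there is a continuous path of branched maximal sections that starts without excess points and ends with two, although every class along the path contains a branched positive section without excess points.
\end{corollary}

So a continuity method for the maximal equation can run into singular fibres without leaving the set of classes that have good positive sections. Our results concern the adiabatic equation only: we do not construct singular $G_2$-metrics. Nor do we prove that the maximal section in a class is unique.

Several tools have other sources. The use of periods of K3 fibrations as maximal sections belongs to Donaldson's programme \cite{D1}. Moving the link to cancel the $r^{1/2}$ term of a solution is due to Donaldson \cite{D2} and Parker \cite{Pa}, who use the Nash--Moser theorem, as do He and Parker \cite{HP} and Salm \cite{Sa}. We work in Banach spaces, which for $\Z_2$-harmonic 1-forms is also done in \cite{Ban}. Regularity along the link uses Angenent's parameter trick \cite{An} and a partial Legendre transform, in the spirit of Kinderlehrer and Nirenberg \cite{KN} and of Li, Parise and Zhang \cite{LPZ}.

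\section{The model section}

In this section we build two maximal sections with cylindrical ends, join them by a neck, and invert the linearised equation. Constants $C$ do not depend on $T$ or $\lambda=(\lambda_0,\lambda_+,\lambda_-)$. Standard facts on K3 surfaces and Lefschetz pencils can be found in \cite{Hu,Vo}.

\subsection{The building blocks}

Let $\Gamma$ be the even lattice with basis $H_+,D_+,H_-,D_-,\delta$, in which the only non-zero products are
$$H_\pm^2=4,\qquad H_\pm\cdot D_\pm=3,\qquad D_\pm\cdot\delta=1,\qquad\delta^2=-2 .$$
Let $N_\pm$ be the span of $H_\pm,D_\pm$, and put $n_\pm=4D_\pm-3H_\pm$. The vectors of $\Gamma$ orthogonal to $H_+$ and $H_-$ are spanned by $\delta,n_+,n_-$. For real $x,y,z$ we have
\begin{align}
-(x\delta+yn_++zn_-)^2&=2x^2-8x(y+z)+36(y^2+z^2)\notag\\
&\ge2(x-2y-2z)^2+20(y^2+z^2).\label{eq:lattice}
\end{align}
Thus $\Gamma$ has signature $(2,3)$. By Nikulin \cite[Theorem 1.12.4]{Ni}, an even nondegenerate lattice of rank at most 11 with at most three positive directions embeds primitively in $\Lambda$. Fix such an embedding of $\Gamma$. Choose $a\in\Gamma^\perp\otimes\R$ with $a^2=1$ and $a^\perp\cap\Lambda=\Gamma$. By \eqref{eq:lattice}, the only $(-2)$-classes orthogonal to the positive plane $P_\infty=\operatorname{span}(a,H_+,H_-)$ are $\pm\delta$.

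Let $\delta^*\in\Gamma\otimes\R$ be orthogonal to $N_\pm$, with $\delta^*\cdot\delta=1$. For small $\lambda$ define
$$\kappa_\pm=k_\pm H_\pm+\lambda_\pm D_\pm,\qquad a_\lambda=k_0a+\lambda_0\delta^*,\qquad\Omega_\pm=\pm a_\lambda-i\kappa_\mp ,$$
where $k_\pm,k_0>0$ are chosen so that $\kappa_\pm$ and $a_\lambda$ are unit vectors. These three vectors are orthonormal, and
\begin{equation}\label{eq:constants}
\ip\delta{a_\lambda}=\lambda_0,\qquad\ip\delta{\kappa_\pm}=\lambda_\pm .
\end{equation}
Also $\Omega_\pm^2=0$ and $\Omega_\pm\perp N_\pm$.

Let $X$ be the blow-up of $\PP^3$ along a line. Write $H$ for the hyperplane class and $D$ for $H$ minus the exceptional divisor. Then $X$ is a toric Fano threefold, $H$ and $D$ span its nef cone, and $-K_X=3H+D$ is very ample. For $\sigma\in H^0(X,-K_X)$, the inverse $1/\sigma$ is a meromorphic 3-form.

\begin{lemma}\label{lem:blocks}
There are sections $\sigma_\pm(\lambda)\in H^0(X,-K_X)$, smooth in $\lambda$, whose zero sets are smooth marked K3 surfaces on which $H,D$ restrict to $H_\pm,D_\pm$ and the residue of $1/\sigma_\pm(\lambda)$ has class $\Omega_\pm$. The function $\sigma\mapsto\ip{\operatorname{Res}(1/\sigma)}{\delta}$ has non-zero derivative at $\sigma_\pm(0)$.
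\end{lemma}
\begin{proof}
We treat the plus sign, starting with $\lambda=0$. By surjectivity of the period map there is a marked K3 surface $S$ with period $\Omega_+$. Its Picard lattice is spanned by $H_+,D_+,\delta,n_-$. After changing the marking by a sign and by reflections, $H_+$ is nef and $\delta$ is effective.

No Picard class $v$ has $v^2=0$ and $v\cdot H_+\in\{1,2\}$. Indeed, the coefficient of $D_+$ in $v$ would not be divisible by 4. The part $v'$ of $v$ orthogonal to $H_+$ would then have $|y|\ge\frac14$ in \eqref{eq:lattice}, so $-v'^2\ge\frac54$. But $v^2=0$ gives $-v'^2=(v\cdot H_+)^2/4\le1$.

By Saint-Donat \cite{SD}, a nef class of degree 4 with this property maps $S$ birationally onto a normal quartic and contracts exactly the curves orthogonal to it. So the quartic has a single node, with exceptional class $\delta$. The class $\ell=H_+-D_+-\delta$ has $\ell^2=-2$ and $\ell\cdot H_+=\ell\cdot\delta=1$. By Riemann--Roch, $\ell-k\delta$ is the class of a line for some $k\ge0$, and $(\ell-k\delta)^2=-2$ forces $k=0$. This line passes through the node. Blowing it up resolves the node, and the exceptional divisor cuts out $\ell+\delta$. Hence $S$ is an anticanonical divisor in $X$, and $H,D$ restrict to $H_+,D_+$. We scale its equation so that the residue is $\Omega_+$.

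Next we vary $S$, following Beauville \cite{Be}. Bott vanishing gives $H^1(T_X)=0$, so $H^1(T_X|_S)$ injects into $H^2(\Omega^2_X)\cong\C^2$. By the normal bundle sequence, the Kodaira--Spencer map $H^0(X,-K_X)\to H^1(T_S)$ has rank at least 18. By the local Torelli theorem, $\sigma\mapsto\operatorname{Res}(1/\sigma)$ is therefore a submersion to the cone $\{\Omega\perp N_+:\Omega^2=0\}$. A local section gives $\sigma_+(\lambda)$. Finally, $\delta\notin N_+\otimes\C+\C\Omega_+$, so $\delta$ does not annihilate the tangent space of this cone.
\end{proof}

Choose general sections $\tau_\pm$, so that $\sigma_\pm(\lambda)-u\tau_\pm$, $u\in\PP^1$, is a Lefschetz pencil for all small $\lambda$. Let $\omega_\pm(u)$ be the class of the residue of $1/(\sigma_\pm(\lambda)-u\tau_\pm)$. By Lemma \ref{lem:blocks} we can scale $\tau_\pm$ so that
\begin{equation}\label{eq:firstmode}
\ip{\omega_\pm'(0)}\delta=1+O(|\lambda|).
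\end{equation}
Put $B_\pm=(\PP^1\setminus\{0\})\times\R/2\pi\Z$, with circle coordinate $t_\pm$. The link consists of the circles over the critical values, and $E$ is the second cohomology of the fibres. By the invariant cycle theorem, its parallel sections over $B_\pm$ are $N_\pm\otimes\R$. Define
$$\theta_\pm=\kappa_\pm\,dt_\pm-\Re\big(\omega_\pm(u)\,du/u\big).$$
The holomorphic form $\omega_\pm\,du/u$ is regular and non-zero at $u=\infty$. It is isotropic, spans a positive 2-plane, and is orthogonal to $\kappa_\pm$. So $\theta_\pm$ induces the sum of $dt_\pm^2$ and a conformal metric in $u$, and it is closed and coclosed. Hence $\theta_\pm$ is maximal.

Let $z$ be an affine coordinate centred at a critical value. After the base change $z=w^2$, the family has a simultaneous resolution \cite{At}. Thus $\omega_\pm$ is holomorphic in $w$, and at $w=0$ it is the period of the resolved nodal fibre. Its integral over the vanishing cycle is $w$ times a unit, as one sees in the model $\xi_1^2+\xi_2^2+\xi_3^2=z$. After scaling $z=z_1+iz_2$, we obtain $\theta_\pm=dh$ with
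\begin{equation}\label{eq:local}
h=z_1e_1+z_2e_2+te_3+y_0(z)+\Re\big(z^{3/2}b(z)\big)\nu .
\end{equation}
Here $e_1,e_2,e_3$ is an orthonormal basis of a positive plane $P_0\subset\nu^\perp$. The function $y_0$ is smooth, $\nu^\perp$-valued and $O(r^2)$, where $r=|z|$. The function $b$ is holomorphic, with $b_0=b(0)\ne0$. In particular $\theta_\pm$ is branched.

These data depend smoothly on $\lambda$. We pull them back by diffeomorphisms of $\PP^1$ that are the identity near $0$ and translations near the critical values. In this way the link and $E$ become independent of $\lambda$. We always use the coordinate $z$ belonging to $\lambda=0$.

\subsection{The neck}

Write $u=e^{-s_\pm-i\phi_\pm}$. Join the parts $\{s_\pm\le T\}$ of $B_\pm$ by setting
$$s=s_+=2T-s_-,\qquad\phi=\phi_+=t_-,\qquad t=t_+=\phi_- .$$
The result is $B=S^3$. We glue $E$ using the markings. For $\lambda_\pm>0$ the classes $\kappa_\pm$ are ample, and the pairs $(\Omega_\pm,\kappa_\pm)$ differ by a hyperk\"ahler rotation. This is Kovalev's matching condition, so $E$ comes from a twisted connected sum.

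Fix $s_0$ so that the link lies in the \emph{cores} $\{s_\pm<s_0\}$, and call the rest of $B$ the \emph{neck}. There $E$ is trivial and
\begin{equation}\label{eq:ends}
\theta_\pm=\theta_\infty+dv_\pm,\qquad\theta_\infty=a_\lambda\,ds+\kappa_-\,d\phi+\kappa_+\,dt,
\end{equation}
where $v_\pm=-\Re(\omega_\pm'(0)u)+O(e^{-2s_\pm})$, with all derivatives. Note that $v_+$ does not depend on $t$, and $v_-$ does not depend on $\phi$.

Fix a step function $\zeta_0$ that equals 1 on $(-\infty,-1]$ and 0 on $[0,\infty)$. Define two forms that equal $\theta_\pm$ on the cores, and on the neck are given by
\begin{align*}
\theta_{T,\lambda}&=\theta_\infty+\sum_\pm d\big(\zeta_0(s_\pm-\tfrac32T)\,v_\pm\big),\\
\theta'_{T,\lambda}&=\theta_\infty+\sum_\pm d\big(\zeta_0(s_\pm-T)\,v_\pm\big).
\end{align*}
For large $T$ both are branched and positive. They have the same class, which we call $\chi(T,\lambda)$. In the first form the two tails overlap. In the second they do not, so each half keeps its circle symmetry.

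For the linear theory we fix $\theta_T=\theta_{T,0}=dh$ and its metric $g$. Let $\pi^\perp$ be the projection to its normal bundle. Reversing the sign of $\ip{\,}{\,}$ on the normal bundle gives a positive norm $|\cdot|$ on $E$. Away from $L$ these data have bounded geometry, uniformly in $T$.

\subsection{Regularity estimates}

Fix a thin closed tube $\cN$ around $L$, such that \eqref{eq:local} holds on the tube $2\cN$ of twice the radius. On $\cN$, a section of $E$ has an \emph{even} part in $\nu^\perp$ and an \emph{odd} part $f\nu$, where $f$ changes sign around $L$. Let $\Delta$ be the Euclidean Laplacian in $(z,t)$.

The norm of $C^k_m$ is the supremum, over $x\in\cN\setminus L$, of $r(x)^{-m}$ times the $C^{k,1/2}$ norm on the ball of radius $r(x)/2$ about $x$, rescaled to unit size. For single-valued functions put
$$\cA^k=\{G\text{ bounded}:\nabla G\in C^{k-1}_{-1/2}\},\qquad\cB=\{G\text{ bounded}:\nabla G\in\cA^2\}.$$
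The space $\cA^k$ is a Banach algebra, with $C^k_{1/2}\subset\cA^k\subset C^k_0$, and its elements are $C^{1/2}$ up to $L$. Elements of $\cB$ are $C^{1,1/2}$ up to $L$, and those that vanish to first order on $L$ form $C^3_{3/2}$.

Fix an even bump function $\varrho$ of integral one. We extend functions from $L$ by
$$\cE\xi(z,t)=\int\xi(t-r\tau)\varrho(\tau)\,d\tau .$$
Differentiating the kernel gives the following facts. If $\eta\in C^{1/2}(L)$, then $\cE\eta\in\cA^3$ and $z\cE\eta,\bar z\cE\eta\in\cB$. If $\xi\in C^{1,1/2}(L)$, then $\cE\xi\in\cB$, and its normal derivatives vanish on $L$ because $\varrho$ is even. Away from $L$, each derivative of $\cE\xi$ is bounded by a multiple of $\sup|\xi|$.

We use three Banach spaces of sections of $E$, with quotient norms on the odd parts:
$$\begin{array}{c|ccc}
&\text{even part}&\text{odd part}&\text{away from }L\\\hline
\cX&\cB&\Re(z^{3/2}\cA^3)&C^{3,1/2}\\
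\cW&\cB&\Re(z^{1/2}\cB)&C^{3,1/2}\\
\cY&C^1_{-1/2}&\Re(z^{-1/2}\cA^1)&C^{1,1/2}
\end{array}$$
An odd function $f\in C^1_0$ lies in $\cY$, since $f=\Re(z^{-1/2}\cdot z^{1/2}f)$. The identity
\begin{equation}\label{eq:halfLap}
\Delta(z^{1/2}G)=z^{-1/2}(2\partial_{\bar z}G+z\Delta G)
\end{equation}
shows that $\Delta$ maps $\cW$ to $\cY$ on the tube. The converse is our basic estimate.

\begin{lemma}\label{lem:model}
Let $y\in W^{1,2}$ be an even or odd function on a tube, with $\Delta y\in\cY$ off $L$. Then on any smaller tube $y\in\cW$, and $\|y\|_\cW\le C(\|\Delta y\|_\cY+\|y\|_{L^2})$.
\end{lemma}
\begin{proof}
Normalise the right-hand side to one. Put $\beta=0$ in the even case and $\beta=\frac12$ in the odd case. If $\Delta y=\Re(z^{-1/2}G)$ is odd, subtract $\frac12\Re(z^{1/2}\bar z\,\cE(G|_L))$ from $y$. By \eqref{eq:halfLap}, we may then assume in both cases that $\Delta y\in C^1_{\beta-1/2}$. As $L$ has zero capacity, the equation holds weakly across $L$.

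Fix $q\in L$. By separation of variables, a harmonic $W^{1,2}$ function of the given parity on a ball about $q$ is an orthogonal sum of homogeneous ones, of degrees $\beta,\beta+1,\beta+2,\dots$. Let $\mathcal P$ be the span of the first two degrees. It consists of the affine functions if $\beta=0$, and of the functions $\Re(z^{1/2}(c_0+c_1t+c_2z))$ if $\beta=\frac12$.

Let $d(\rho)$ be the distance from $y$ to $\mathcal P$ in the averaged $L^2$ norm on the ball $B_\rho(q)$. The energy estimate shows that $y$ is within $C\rho^{\beta+3/2}$ of its harmonic replacement in this norm. Hence
$$d(\epsilon\rho)\le C\epsilon^{\beta+2}d(\rho)+C_\epsilon\rho^{\beta+3/2}\qquad(0<\epsilon<1).$$
Fix a small $\epsilon$ and iterate. This gives $d(\rho)\le C\rho^{\beta+3/2}$. Since $\mathcal P$ has degree at most $\beta+1$, the best approximations converge to some $P_q\in\mathcal P$, bounded uniformly in $q$, which is within $C\rho^{\beta+3/2}$ of $y$ on every $B_\rho(q)$.

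Now let $q$ be the point of $L$ nearest to $x$. Interior Schauder estimates bound the rescaled $C^{3,1/2}$ norm of $y-P_q$ near $x$ by $Cr(x)^{\beta+3/2}$. In the even case this says that $y\in\cB$.

In the odd case write $P_q=\Re(z^{1/2}G_q)$ with $G_q$ affine. Take a Whitney partition of unity $\psi_j$, with nearest points $q_j\in L$, and set $G=\sum\psi_jG_{q_j}$. On overlapping Whitney balls, equivalence of norms on $\mathcal P$ gives $|G_{q_j}-G_{q_k}|\le Cr^{3/2}$. So $G\in\cB$. The remainder $y-\Re(z^{1/2}G)$ lies in $C^3_2$, which is contained in $\Re(z^{1/2}\cB)$.
\end{proof}

We now fix a gauge in which the link can move. Choose a smooth field $P'$ of positive 3-planes that equals $P_0$ on $\cN$ and equals the tangent plane of $h$ outside $2\cN$. This is possible because the space of positive 3-planes is contractible. Let $\pi'$ be the orthogonal projection to $P'^\perp$. Let $\cW'$ and $\cY'$ be the subspaces of sections with values in $P'^\perp$. A positive plane meets a negative one only in zero, so $\pi'$ and $\pi^\perp$ restrict to isomorphisms between $P'^\perp$ and the normal bundle.

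Let $\psi(r)$ be a cut-off that equals 1 near $L$ and is supported in the interior of $\cN$. Let $\cS\subset\cX$ be the closed subspace of sections
$$V=U+\psi\,(G_1e_1+G_2e_2),\qquad G=G_1+iG_2=\cE\xi+\bar z\,\cE\eta,$$
where $U\in\cX$ has values in $P'^\perp$, $\xi\in C^{1,1/2}(L,\C)$ and $\eta\in C^{1/2}(L,\C)$. The function $\xi$ moves the link, and $\eta$ changes the conformal structure normal to it. Define
$$\Psi V=U-\tfrac32\psi\Re(b_0z^{1/2}G)\,\nu .$$

\begin{lemma}\label{lem:gauge}
The map $\Psi\colon\cS\to\cW'$ is an isomorphism, uniformly in $T$. If $V\in\cS$ and $\pi^\perp V=0$ on $\cN$, then $V=0$ on $\cN$.
\end{lemma}
\begin{proof}
Consider an element of $\cW'$ with odd part $\Re(z^{1/2}G')$. Choose $\xi$ and $\eta$ so that $G''=G'+\frac32b_0G$ and $\partial_{\bar z}G''$ vanish on $L$. Then $G''-z\,\cE(\partial_zG''|_L)\in C^3_{3/2}$, so $G''\in z\cA^3$. Hence $\Psi$ is onto.

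For the remaining claims, write $f\nu$ for the odd part of $V$. Suppose that
$$f=\tfrac32\Re(b_0z^{1/2}G)+O(r^{3/2}|G|)$$
near $L$. By the definition of $\cX$, we also have $f=\Re(c(t)z^{3/2})+O(r^2)$. The terms of order $r^{1/2}$ give $\xi=0$. The terms of order $r^{3/2}$ then give $\eta=0$, because $\Re(b_0\eta\bar zz^{1/2})$ and $\Re(cz^{3/2})$ have different angular frequencies.

The displayed relation holds if $\Psi V=0$, so $\Psi$ is injective. It also holds if $V=dh(Y)$ is tangential, since the $P_0$-component of this equation reads $Y=(G_1,G_2,0)+O(r|G|)$. In that case $V=U$ is both tangential and in $P'^\perp$, so it vanishes. Uniformity holds because $\Psi$ is the identity outside $\cN$.
\end{proof}

The mean curvature is $\Delta_gh=\pi^\perp(g^{ij}h_{ij})$, where subscripts denote derivatives. In the direction $V$, the derivative of $\pi^\perp$ sends $h_k$ to $-\pi^\perp V_k$ and normal vectors to tangent vectors. So the derivative of the mean curvature is
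$$JV=\pi^\perp\big(\Delta_gV-2g^{ik}g^{jl}\ip{V_i}{h_j}h_{kl}\big),$$
plus a tangential term that vanishes where $h$ is maximal. At such points $J$ annihilates tangential $V$, by diffeomorphism invariance. We put $\cL=\pi'J$.

\begin{lemma}\label{lem:principal}
For $V\in\cS$ we have $\cL V=\Delta\Psi V+\cR V$ on the tube where $\psi=1$. The even part of $\cR V$ is bounded in $C^1_0$, and its odd part in $C^1_{1/2}$, by $C\|V\|_\cX$.
\end{lemma}
\begin{proof}
Put $F=\Re(b_0z^{3/2})$ and $G_3=0$. Write $\equiv$ for equality up to terms that obey the bounds claimed for $\cR V$. All orders below are meant in the spaces $C^1_m$.

By \eqref{eq:local}, $g$ is Euclidean up to $O(r)$ and has bounded Christoffel symbols. The even part of $\nabla V$ is $O(1)$, its odd part is $O(r^{1/2})$, and $\nabla^2V=O(r^{-1/2})$. So $\Delta_gV\equiv\Delta V$.

Next, $\pi'\pi^\perp v=\pi'v-g^{kl}\ip v{h_k}\pi'h_l$, and $\pi'h_l$ equals $F_l\nu$ up to an even term $O(r)$ and an odd term $O(r^{3/2})$. Hence $\pi'\pi^\perp$ respects $\equiv$, and $\pi'\pi^\perp h_{kl}\equiv F_{kl}\nu$. Finally, $\ip{\Delta V}{h_k}=\Delta G_k+O(1)$ and $\ip{V_i}{h_j}=\partial_iG_j+O(r)$. Together these give
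$$\cL V\equiv\Delta U-\big(F_k\Delta G_k+2F_{ik}\partial_iG_k\big)\nu=\Delta\big(U-F_kG_k\nu\big),$$
because each $F_k$ is harmonic. It remains to note that $F_kG_k=\frac32\Re(b_0z^{1/2}G)$.
\end{proof}

\subsection{Bounded inverse}

The constant modes on the neck make the inverse of $\cL$ grow with $T$. The growth is only polynomial, which is enough for us.

\begin{proposition}\label{prop:inverse}
For large $T$, the operator $\cL\colon\cS\to\cY'$ is an isomorphism and $\|\cL^{-1}\|\le CT^3$.
\end{proposition}
\begin{proof}
\emph{Step 1: the index is zero.} Give $P'^\perp$ the metric $-\ip{\,}{\,}$ and the connection $\pi'd$. Let $\Delta'$ be its connection Laplacian for a metric on $B$ that is Euclidean on $\cN$ and equals $g$ outside $2\cN$. By the Lax--Milgram theorem and Lemma \ref{lem:model}, $\Delta'-1\colon\cW'\to\cY'$ is an isomorphism. For $\tau\in[0,1]$ put
$$\cL_\tau=\tau\cL+(1-\tau)(\Delta'-1)\Psi .$$
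Then $\cL_0$ is an isomorphism. With $|V|_0=\sup|U|+\sup|\xi|+\sup|\eta|$, we claim that
\begin{equation}\label{eq:apriori}
\|V\|_\cX\le C\big(\|\cL_\tau V\|_\cY+|V|_0\big).
\end{equation}
Off $L$, the operator $\cL_\tau$ is strongly elliptic in $U$, because $\pi'\pi^\perp$ is positive on $P'^\perp$. The terms in $G$ are controlled there by $|V|_0$. So Schauder estimates bound $V$ in $C^{3,1/2}$ on $\{r\ge\epsilon/2\}$ by $C_\epsilon(\|\cL_\tau V\|_\cY+|V|_0)$.

Near $L$ we have $\cL_\tau V=\Delta\Psi V+\cR_\tau V$, where $\cR_\tau$ obeys the bounds of Lemma \ref{lem:principal}. These are better than those of $\cY$ by a factor $r^{1/2}$. So the part of $\cR_\tau V$ cut off to $\{r\le2\epsilon\}$ has $\cY$-norm at most $C\epsilon^{1/2}\|V\|_\cX$. Lemmas \ref{lem:model} and \ref{lem:gauge} now give
$$\|V\|_\cX\le C\epsilon^{1/2}\|V\|_\cX+C_\epsilon\big(\|\cL_\tau V\|_\cY+|V|_0\big),$$
and \eqref{eq:apriori} follows for small $\epsilon$. The norm $|\cdot|_0$ is compact on $\cS$, so every $\cL_\tau$ is semi-Fredholm. Hence $\cL$ has index zero.

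\emph{Step 2: reduction to the normal part.} Put $W=\pi^\perp V$. For every $\epsilon>0$ we have
$$|V|_0\le\epsilon\|V\|_\cX+C_\epsilon\|W\|_{L^2}.$$
Outside $\cN$ this is interpolation, since there $|V|\le C|W|$. On $\cN$ the data do not depend on $T$. If the inequality failed there, Arzel\`a--Ascoli would give a non-zero $V$ of the form allowed in $\cS$ with $\pi^\perp V=0$ on $\cN$. This contradicts Lemma \ref{lem:gauge}. Therefore
\begin{equation}\label{eq:apriori2}
\|V\|_\cX\le C\big(\|\cL V\|_\cY+\|W\|_{L^2}\big).
\end{equation}

\emph{Step 3: the energy estimate.} The difference $V-W$ is tangential and supported in $2\cN$, where $h$ is maximal. So $JV=JW$. Put $S_{ij}=\ip{W_i}{h_j}=-\ip W{h_{ij}}$. Then $\ip{JW}W=\ip{\Delta_gW}W+2|S|^2$. We may integrate by parts, since $W$ is bounded and $dW=O(r^{-1/2})$. Splitting $dW$ into tangential and normal parts gives
$$\int\ip{JW}W=\int\big(|S|^2+|\pi^\perp dW|^2\big)=\|dW\|_{L^2}^2 .$$
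As $|JW|\le C|\cL V|$ and $B$ has volume $O(T)$, we obtain
$$\|dW\|_{L^2}^2\le CT^{1/2}\|\cL V\|_\cY\|W\|_{L^2}.$$

By the Poincar\'e inequality on the cores, $W$ is within $C\|dW\|_{L^2}$ of parallel sections $c_\pm\in N_\pm\otimes\R$ there. Along the neck, the averages of $W$ over the tori stay within $CT^{1/2}\|dW\|_{L^2}$ of both $c_+$ and $c_-$. The spaces $N_\pm\otimes\R$ meet only in zero, so $|c_\pm|\le CT^{1/2}\|dW\|_{L^2}$. Hence $\|W\|_{L^2}\le CT\|dW\|_{L^2}$, and so $\|W\|_{L^2}\le CT^{5/2}\|\cL V\|_\cY$. With \eqref{eq:apriori2}, this proves injectivity and the bound. Step 1 then gives surjectivity.
\end{proof}

\section{The implicit function theorem}

We now correct $\theta_{T,\lambda}$ to an exact solution. The correction has to be much smaller than $e^{-T}$, or it would affect the excess points.

\subsection{The error map}

Let $\cZ$ be the Banach space of closed $E$-valued 1-forms $\alpha$ that are $C^{2,1/2}$ away from $L$, and on each component of $\cN$ equal $c\,dt+dV$ with $c\in\nu^\perp$ constant and $V\in\cX$. We call $\alpha$ \emph{regular} if it is smooth off $L$ and we can take $V=y+\Re(z^{3/2}G)\nu$ with $y$ and $G$ smooth in $(z,t)$. Define $\cM(\alpha)$ to be $\pi'$ of the mean curvature of $\theta_T+\alpha$. The mean curvature lies in a negative subspace, on which $\pi'$ is injective. So $\cM(\alpha)=0$ exactly when $\theta_T+\alpha$ is maximal.

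\begin{lemma}\label{lem:smooth}
On a ball in $\cZ$ of radius independent of $T$, the map $\cM$ is smooth with values in $\cY'$, and its first two derivatives are bounded uniformly in $T$. Its derivative at $0$ sends $dV$ to $\cL V$.
\end{lemma}
\begin{proof}
Only the tube needs attention. For $\theta=\theta_T+\alpha$, the components $\theta_i$ have even part in $\cA^2$ and odd part in $\Re(z^{1/2}\cA^2)$, and $\partial_i\theta_j\in\cY$. A product of two odd parts of $\theta$ lies in $C^2_1\subset\cA^2$. So the metric $g$ of $\theta$ and its inverse lie in $\cA^2$, and
$$\Gamma^k=g^{ij}g^{kl}\ip{\partial_i\theta_j}{\theta_l}\in C^1_{-1/2}.$$
The mean curvature is $g^{ij}\partial_i\theta_j-\Gamma^k\theta_k$. The first term lies in $\cY$, which is a module over the real functions in $\cA^2$. The second has even part in $C^1_{-1/2}$ and odd part in $C^1_0$. We have used only bounded multilinear maps and inversion in a Banach algebra, so $\cM$ is smooth with the stated bounds. Finally, wherever $\theta_T$ is not maximal, $P'$ is its tangent plane. So $\pi'$ removes the tangential term in the derivative of the mean curvature.
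\end{proof}

\begin{lemma}\label{lem:error}
The form $\alpha_\lambda=\theta_{T,\lambda}-\theta_T$ is regular, with $\|\alpha_\lambda\|_\cZ\le C|\lambda|$ and $\|\cM(\alpha_\lambda)\|_\cY\le Ce^{-3T/2}$.
\end{lemma}
\begin{proof}
The first two claims follow from the smooth dependence of \eqref{eq:local} and \eqref{eq:ends} on $\lambda$. Where a cut-off in $\theta_{T,\lambda}$ varies, the form differs from an exact solution by $O(e^{-3T/2})$. Between these two regions it equals $\theta_\infty+dv_++dv_-$. The mean curvature of $\theta_\infty+dv$ is a smooth function of the 2-jet of $v$, and it vanishes for $v=0,v_+,v_-$. So for $v=v_++v_-$ it is $O(e^{-s_+}e^{-s_-})=O(e^{-2T})$, with derivatives. Everywhere else it is zero.
\end{proof}

\begin{proposition}\label{prop:solve}
Let $T$ be large and let $\alpha\in\cZ$ satisfy $\|\alpha\|_\cZ\le T^{-4}$ and $\|\cM(\alpha)\|_\cY\le T^{-8}$. Then there is a unique $V\in\cS$ with $\|V\|_\cX\le T^{-4}$ and $\cM(\alpha+dV)=0$. It depends continuously on $\alpha$ and satisfies $\|V\|_\cX\le CT^3\|\cM(\alpha)\|_\cY$.
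\end{proposition}
\begin{proof}
Consider $V\mapsto V-\cL^{-1}\cM(\alpha+dV)$ on the ball of radius $T^{-4}$. By Proposition \ref{prop:inverse} and Lemma \ref{lem:smooth}, its Lipschitz constant is at most $CT^{-1}$. It sends $0$ to an element of norm at most $CT^3\|\cM(\alpha)\|_\cY\le CT^{-5}$. So it is a contraction of this ball.
\end{proof}

\subsection{The asymptotic expansion near the link}

\begin{proposition}\label{prop:regular}
If $\alpha$ in Proposition \ref{prop:solve} is regular, then $\theta_T+\alpha+dV$ is a branched maximal section.
\end{proposition}
\begin{proof}
Write this form locally as $dh$. It is smooth off $L$ by elliptic regularity for $U$.

\emph{Step 1: tangential derivatives.} For small $\epsilon\in\R^3$ let $\varphi_\epsilon$ be the time-one flow of
$$\psi_1(r)\,\big(\epsilon_1r\partial_r+\epsilon_2\partial_{\arg z}+\epsilon_3\partial_t\big),$$
where $\psi_1$ is supported in the interior of $\cN$ and equals 1 on a neighbourhood of the support of $\psi$. By regularity, $\alpha_\epsilon=\varphi_\epsilon^*(\theta_T+\alpha)-\theta_T$ is smooth in $\epsilon$ with values in $\cZ$.

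Let $V_\epsilon\in\cS$ have the data $(\varphi_\epsilon^*U,\xi(\cdot+\epsilon_3),\eta(\cdot+\epsilon_3))$. Then $\varphi_\epsilon^*V=\Sigma_\epsilon V_\epsilon$, where $\Sigma_\epsilon\colon\cS\to\cX$ is the formula for a section in terms of its data, with $z$ replaced by $e^{\epsilon_1+i\epsilon_2}z$ in $\psi$, $\cE$ and $\bar z$. The operators $\Sigma_\epsilon$ depend smoothly on $\epsilon$, as only the cut-off, the mollifier and a constant change.

For small $\epsilon$, the contraction in Proposition \ref{prop:solve} shows that $\cM(\alpha_\epsilon+d\Sigma_\epsilon V')=0$ has a unique solution $V'$ of norm at most $T^{-4}$, and that $V'$ is smooth in $\epsilon$. By diffeomorphism invariance $V_\epsilon$ is a solution, and its norm is at most $CT^{-5}$. So $\varphi_\epsilon^*V$ is smooth in $\epsilon$ with values in $\cX$.

Put $w=z^{1/2}$. Write $O_*$ for a bound that persists under all products of $r\partial_r,\partial_{\arg z},\partial_t$. We have shown that
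\begin{equation}\label{eq:conormal}
h=\gamma(t)+\Re(e(t)w^2)+O_*(|w|^3)+f\nu,\qquad f=\Re(b(t)w^3)+O_*(|w|^4),
\end{equation}
where the first remainder is even. The functions $\gamma,e,b$ are smooth, and $\gamma',e,b$ are close to their values in \eqref{eq:local}. The coefficient of $r^{-1/2}$ in the odd part of $\Delta_gh=0$ gives $g^{-1}(dz,dz)=0$ on $L$.

\emph{Step 2: Legendre coordinates.} Let $x=(x',x_3)$ be the $P_0$-component of $h$ and let $y=(y^a)$ be the remaining components, one of which is $f$. Off $L$, $x$ is a local coordinate, and maximality reads
$$g^{ij}(\zeta)\,\partial_{x_i}\partial_{x_j}y^a=0,\qquad\zeta=\partial y/\partial x .$$
Put $p=\partial f/\partial x'$. By \eqref{eq:conormal}, $p=A(t)w+O_*(|w|^2)$ with $A(t)$ real linear and invertible. So $(p,x_3)$ is a $C^1$ chart on the double cover of a thin tube. The change of chart preserves the classes $O_*$. Hence $x'$ and $\zeta$ differ from smooth functions of $x_3$ by $O_*(|p|^2)$ and $O_*(|p|)$ respectively.

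Let a dot denote the $x_3$-derivative at fixed $p$, and put $K=\partial x'/\partial p$. Then $\zeta$, $K$ and all their dotted derivatives are Lipschitz in $p$, and $K=O(|p|)$.

\emph{Step 3: smoothness.} Let $M^a$ be the $2\times2$ Hessian of $y^a$ in $x'$, and write $\zeta^a=(\zeta'^a,\zeta^a_3)$. The relations
$$\dot\zeta^a_i=\partial_{x_3}\partial_{x_i}y^a+\dot x'\cdot\partial_{x'}\partial_{x_i}y^a$$
eliminate all second derivatives that involve $x_3$. The equation becomes $\tr(\hat gM^a)=\rho^a$. Here $\hat g$ is the positive definite Gram matrix of the covectors $dx'-\dot x'dx_3$, and $\hat g,\rho^a$ are smooth functions of $(\zeta,\dot x',\dot\zeta)$. Put $Z^a=\partial\zeta'^a/\partial p=M^aK$ and
$$\tilde K=\hat g^{-1/2}K\hat g^{-1/2},\qquad\tilde M^a=\hat g^{1/2}M^a\hat g^{1/2},\qquad\tilde Z^a=\hat g^{1/2}Z^a\hat g^{-1/2}=\tilde M^a\tilde K .$$
Since $K=(M^f)^{-1}$, we get
\begin{equation}\label{eq:K}
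K=K^{\mathsf T},\qquad\tr\tilde K=\rho^f\det\tilde K .
\end{equation}
Let ${}^\circ$ denote the symmetric trace-free part. Symmetric $2\times2$ matrices satisfy $(MK+KM)^\circ=(\tr M)K^\circ+(\tr K)M^\circ$. Combining this with \eqref{eq:K} and $\tilde M^a\det\tilde K=\tilde Z^a\operatorname{adj}\tilde K$ gives
\begin{equation}\label{eq:Z}
\big(2\tilde Z^a-\rho^f\tilde Z^a\operatorname{adj}\tilde K\big)^\circ=\rho^a\tilde K^\circ .
\end{equation}
Moreover,
\begin{equation}\label{eq:zeta3}
\partial\zeta^a_3/\partial p=\dot\zeta'^aK-\dot x'Z^a .
\end{equation}
These equations hold for $p\neq0$, hence almost everywhere. On a thin tube $K$ is small. There \eqref{eq:K} is a first-order elliptic system for $x'$ as a function of $p$, and \eqref{eq:Z} is a linear one for $\zeta'^a$. At $K=0$ both are of Cauchy--Riemann type.

Suppose that $x'$, $\zeta$ and all their dotted derivatives are $C^{k,1/2}$ in $p$, locally uniformly. This holds for $k=0$ by Step 2. Then $\hat g$ and $\rho^a$ have the same property. Apply Schauder theory to \eqref{eq:K} and, successively, to its dotted derivatives. This improves $k$ to $k+1$ for $x'$. Next \eqref{eq:Z} does the same for $\zeta'$, and \eqref{eq:zeta3} for $\zeta_3$. By induction $x'$ and $\zeta$ are smooth in $(p,x_3)$. So is $h$, because $dy=\zeta\,dx$.

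\emph{Step 4: the normal form.} By \eqref{eq:conormal}, $x_3=\gamma_3(t)+\Re(c(t)w^2)+O(|w|^3)$ for some smooth $c$. Define a smooth chart $(\tilde w,\tilde t)$ by
$$p=A(\tilde t)\tilde w,\qquad x_3=\gamma_3(\tilde t)+\Re(c(\tilde t)\tilde w^2).$$
Then $\tilde w=w+O(|w|^2)$ and $\tilde t=t+O(|w|^3)$, so the leading terms of \eqref{eq:conormal} are unchanged. Smoothness and parity improve the remainder to $O(|\tilde w|^4)$. A last change $\tilde t\mapsto\tilde t+\Re(c'(\tilde t)\tilde w^2)$ makes $e$ orthogonal to $\gamma'$. The identity $g^{-1}(dz,dz)=0$ then says that $\Re e$ and $\Im e$ are orthogonal and of equal length. This is \eqref{eq:branched}.
\end{proof}

\section{The non-decaying modes}

It remains to find the excess points. We first analyse the five leading modes in the middle of the neck. We then show that the constant modes prevent excess points everywhere else.

\subsection{The Fourier modes in the middle of the neck}

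Put $s'=s-T$ and $\lambda=e^{-T}\mu$. By \eqref{eq:constants}, \eqref{eq:firstmode} and \eqref{eq:ends}, on any region $\{|s'|\le R\}$ we have
\begin{equation}\label{eq:limit}
e^T\ip\delta{\theta_{T,\lambda}}=dF_\mu+O(e^{-T})
\end{equation}
with all derivatives, where
$$F_\mu=\mu_0s'+\mu_-\phi+\mu_+t-e^{-s'}\cos\phi-e^{s'}\cos t .$$

\begin{lemma}\label{lem:quartic}
The zeros of $dF_\mu$ on $\R\times T^2$ are in bijection with the real roots of $Q_\mu$. Simple roots correspond to nondegenerate zeros.
\end{lemma}
\begin{proof}
The functions $p=e^{-s'-i\phi}$ and $q=e^{s'-it}$ identify $\R\times T^2$ with the hypersurface $\{|p|^2|q|^2=1\}$ in $\C^2$. The components of $dF_\mu$ are
$$\mu_0+\Re p-\Re q,\qquad\mu_--\Im p,\qquad\mu_+-\Im q .$$
They extend to an affine submersion $\C^2\to\R^3$, whose zero set is the line
$$p=x+i\mu_-,\qquad q=x+\mu_0+i\mu_+,\qquad x\in\R .$$
On this line $|p|^2|q|^2-1=Q_\mu(x)$. A zero of $dF_\mu$ is nondegenerate exactly when the line is transverse to the hypersurface there, that is, when $Q_\mu'(x)\ne0$.
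\end{proof}

\subsection{Excess points away from the middle}

In the next lemma, $\{s\le T\}$ denotes the whole of the first half of $B$, including its core and link.

\begin{lemma}\label{lem:noexcess}
There is $c>0$ with the following property. Let $T$ be large, $0<\lambda_+<c$, $\|\alpha\|_\cZ<c$ and $\theta=\theta_T+\alpha$. A point of $\{s\le T\}$ at which
$$|\theta(\partial_{t_+})-\kappa_+|\le c\lambda_+$$
is not an excess point of $\theta$. The same holds on the other half, with the signs exchanged.
\end{lemma}
\begin{proof}
Let $\delta'$ be a $(-2)$-class orthogonal to the tangent plane at such a point. That plane is close to the plane of $\theta_T$, so $|\delta'|\le C$. From $\delta'\perp\theta(\partial_{t_+})$ we get
$$\big|k_+\ip{\delta'}{H_+}+\lambda_+\ip{\delta'}{D_+}\big|\le Cc\lambda_+ .$$
Both products are bounded integers, and $k_+$ is close to $\frac12$. For small $c$, first $\ip{\delta'}{H_+}$ and then $\ip{\delta'}{D_+}$ must vanish. So $\delta'\perp N_+$.

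Suppose that the lemma fails along a sequence with $c\to0$ and $T\to\infty$. Pass to a subsequence for which the pencil coordinates of the points converge to some $u\in\PP^1$. Work in a trivialisation near $u$, on the local double cover if $u$ is critical. There are finitely many lattice vectors of bounded norm, so we may assume that $\delta'$ is constant. In the limit, $\delta'$ is orthogonal to the period of the fibre over $u$ of the pencil with $\lambda=0$.

By Riemann--Roch, $\pm\delta'$ is effective on this fibre, or on its minimal resolution if the fibre is nodal. It has degree zero for the ample class $H+D$ of $X$. So the fibre is nodal and $\pm\delta'$ is the vanishing cycle. The points therefore approach $L$, and $\ip{\delta'}\theta$ is a non-zero multiple of $df$, where $f=\Re(z^{3/2}G)$ and $G$ is $\cA^3$-close to $b(z)$. Near $L$,
$$|df|\ge\tfrac32r^{1/2}|G|-Cr^{3/2}|\nabla G|\ge\tfrac12|b_0|r^{1/2}.$$
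Hence the points lie on $L$. But there the vanishing cycle is not an excess class, which is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda=e^{-T}\mu$. On a punctured tube, the odd part of $E$ has no cohomology and the even part is trivial. So every class in $H^1(B;E)$ has a smooth representative that equals $c\,dt$ near each component of $L$. The space $H^1(B;E)$ is finite dimensional. Hence the classes
$$\chi(T,\lambda)+[\alpha'],\qquad\|\alpha'\|_\cZ\le e^{-3T/2},$$
with $\alpha'$ of this form, fill a neighbourhood of $\chi(T,\lambda)$. Fix such an $\alpha'$.

\emph{The positive section.} Consider $\theta'_{T,\lambda}+\alpha'$. We add the differential of a section of size $O(e^{-3T/2})$, supported in $\cN$ and linear in $z$ near $L$, to restore the orthogonality conditions in \eqref{eq:branched}. The result is branched and positive, and is within $Ce^{-T}$ of $\theta_T$ in $\cZ$. On each half, $\theta'_{T,\lambda}(\partial_{t_\pm})=\kappa_\pm$ exactly. Since $e^{-3T/2}=o(\lambda_\pm)$, Lemma \ref{lem:noexcess} shows that there are no excess points. This proves (1).

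\emph{The maximal section.} By Lemmas \ref{lem:smooth} and \ref{lem:error}, the form $\alpha=\alpha_\lambda+\alpha'$ has norm $O(e^{-T})$, and $\|\cM(\alpha)\|_\cY\le Ce^{-3T/2}$. Propositions \ref{prop:solve} and \ref{prop:regular} give a branched maximal section $\theta=\theta_T+\alpha+dV$ in the required class, with
\begin{equation}\label{eq:final}
\|\theta-\theta_{T,\lambda}\|_\cZ\le CT^3e^{-3T/2}=o(e^{-T}).
\end{equation}
It depends continuously on $\alpha$, hence on $\mu$. This proves (2).

\emph{Its excess points.} Assume that the real roots of $Q_\mu$ are simple. On $\{s\le T-R\}$, the only part of $\theta_{T,\lambda}(\partial_{t_+})-\kappa_+$ that is not zero comes from $v_-$. So \eqref{eq:final} gives
$$|\theta(\partial_{t_+})-\kappa_+|\le\big(Ce^{-R}+o(1)\big)e^{-T}.$$
The corresponding bound holds on $\{s\ge T+R\}$. Fix $R$ so large that $Ce^{-R}<\frac c2\min(\mu_+,\mu_-)$ and all zeros of $dF_\mu$ lie in $\{|s'|<R\}$. By Lemma \ref{lem:noexcess}, for large $T$ every excess point lies in $\{|s'|\le R\}$.

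On this region the tangent planes of $\theta$ converge to $P_\infty$. So for large $T$ the only possible excess classes are $\pm\delta$, and the excess points are the zeros of $\ip\delta\theta$. By \eqref{eq:limit} and \eqref{eq:final}, the form $e^T\ip\delta\theta$ converges to $dF_\mu$ in $C^1$ there. By Lemma \ref{lem:quartic}, the limit has one nondegenerate zero for each real root of $Q_\mu$, and no others. The same is therefore true of $\ip\delta\theta$ for large $T$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} B. Acharya, E. Witten, Chiral fermions from manifolds of $G_2$ holonomy, arXiv:hep-th/0109152.
\bibitem{An} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh A 115 (1990).
\bibitem{At} M. Atiyah, On analytic surfaces with double points, Proc. Roy. Soc. London A 247 (1958).
\bibitem{Be} A. Beauville, Fano threefolds and K3 surfaces, in: The Fano Conference, Turin, 2004.
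\bibitem{BCHS} A. Braun, S. Cizel, M. H\"ubner, S. Sch\"afer-Nameki, Higgs bundles for M-theory on $G_2$-manifolds, J. High Energy Phys. (2019).
\bibitem{Ch} G. Chen, $G_2$ manifolds with nodal singularities along circles, J. Geom. Anal. 31 (2021).
\bibitem{CHNP} A. Corti, M. Haskins, J. Nordstr\"om, T. Pacini, $G_2$-manifolds and associative submanifolds via semi-Fano 3-folds, Duke Math. J. 164 (2015).
\bibitem{Ban} Deformations of $\Z/2\Z$-harmonic 1-forms via the Banach implicit function theorem, arXiv:2612.10440.
\bibitem{D1} S. Donaldson, Adiabatic limits of co-associative Kovalev--Lefschetz fibrations, Progr. Math. 324 (2017), arXiv:1603.08391.
\bibitem{D2} S. Donaldson, Deformations of multivalued harmonic functions, Q. J. Math. 72 (2021).
\bibitem{DS} S. Donaldson, C. Scaduto, Associative submanifolds and gradient cycles, arXiv:2004.07314.
\bibitem{HP} S. He, G. Parker, $\Z_2$-harmonic spinors and 1-forms on connected sums and torus sums of 3-manifolds, arXiv:2407.10922.
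\bibitem{Hu} D. Huybrechts, Lectures on K3 Surfaces, Cambridge University Press, 2016.
\bibitem{JK} D. Joyce, S. Karigiannis, A new construction of compact torsion-free $G_2$-manifolds by gluing families of Eguchi--Hanson spaces, J. Differential Geom. 117 (2021).
\bibitem{KN} D. Kinderlehrer, L. Nirenberg, Regularity in free boundary problems, Ann. Scuola Norm. Sup. Pisa 4 (1977).
\bibitem{Ko} A. Kovalev, Twisted connected sums and special Riemannian holonomy, J. Reine Angew. Math. 565 (2003).
\bibitem{LPZ} Y. Li, D. Parise, Y. Zhang, On the regularity of branching loci for $\Z_2$-harmonic spinors, arXiv:2611.21174.
\bibitem{Ni} V. Nikulin, Integral symmetric bilinear forms and some of their applications, Math. USSR Izv. 14 (1980).
\bibitem{Pa} G. Parker, Deformations of $\Z_2$-harmonic spinors on 3-manifolds, arXiv:2301.06245.
\bibitem{SD} B. Saint-Donat, Projective models of K-3 surfaces, Amer. J. Math. 96 (1974).
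\bibitem{Sa} W. A. Salm, A stabilization result for $\Z_2$-harmonic 1-forms by constructing solutions on closed 3-manifolds with long cylindrical necks, arXiv preprint, 2024.
\bibitem{Vo} C. Voisin, Hodge Theory and Complex Algebraic Geometry II, Cambridge University Press, 2003.
\end{thebibliography}
\end{document}
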